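\documentclass[a4paper,12pt]{amsart}
\usepackage{times}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbf{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sqn}{\sqrt{2\nu}}
\newcommand{\bs}{\mathcal{BS}}
\newcommand{\ns}{\mathcal{NS}}
\newcommand{\UU}{\mathcal{U}^{\alpha}}
\newcommand{\VV}{\mathcal{V}^{\alpha,p}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[A short proof for the probabilistic vorticity problem]{A short
proof of local existence and uniqueness for the probabilistic
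representation of the 3D vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Busnello, Flandoli and Romito on
the local solvability of the probabilistic formulation of the $3$D
vorticity equation. For each velocity field, the expected value in their
formula is identified with the solution of a linear integral equation,
and the theorem is then deduced from one bilinear estimate. The tools are
the scaling of the Gaussian kernel, the contraction principle and one
application of It\^o's formula. As a complement, the time of existence is
shown to be independent of the viscosity.
\end{abstract}
\maketitle

\section{Introduction}

Let $u$ be the velocity of an incompressible fluid filling $\R^3$, with
viscosity $\nu>0$. By the Navier-Stokes equations, its vorticity
$\xi=\curl u$ evolves according to
\begin{equation}\label{vort}
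\partial_t\xi+(u\cdot\nabla)\xi=\nu\Delta\xi+\D_u\xi+g,
\qquad \xi(0)=\xi_0,
\end{equation}
where $g$ is the curl of the force and $\D_u$ stands for $\nabla u$ or for
its symmetric part. Busnello, Flandoli and Romito \cite{BFR}, continuing
the $2$D work of Busnello \cite{Bus}, studied a \textsl{Lagrangian}
version of this equation. For $g=0$ it reads
\begin{equation}\label{rough}
\xi(t,x)=\E[U^{x,t}_t\xi_0(X^{x,t}_t)].
\end{equation}
Here $X^{x,t}$ is a noisy fluid trajectory followed backwards from
$(t,x)$, and the matrix $U^{x,t}$ accumulates the stretching along it.
Both depend on $u$, which is tied to $\xi$ by the Biot-Savart law.
The main theorem of \cite{BFR} says that this implicit problem has a
unique local solution for data in $C^\alpha_b\cap L^p$, with
$1\le p<\frac32$.

The hard part of that theorem is the Lipschitz dependence of
\eqref{rough} on $u$. In \cite[Section 5]{BFR} it is obtained, after a
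study of the stochastic flow, from the Girsanov transformation, the
Burkholder-Davis-Gundy inequality and twelve estimates on the deformation
matrix, the path functional, the Girsanov density and their simple and
mixed increments. The link with \eqref{vort} is established separately, by
Krylov's method of new variables. The proof below needs none of these
steps, and it never compares two trajectories. It works in the same
spaces, allows $1\le p<3$, and gives uniqueness with no restriction on the
size of the solutions.
\smallskip

The paper is organised as follows. Section \ref{smain} contains the
theorem and its proof. This rests on two facts, established in the two
subsequent sections:
\begin{enumerate}
\item[\textit{(i)}] for every given $u$, the expected value solves a
linear integral equation whose operator is bounded and linear in $u$
(Section \ref{sfk});
\item[\textit{(ii)}] the Biot-Savart map gains one derivative in H\"older
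spaces (Section \ref{sbs}).
\end{enumerate}
Section \ref{sunif} is a complement, which removes the dependence on $\nu$
from the time of existence.
\smallskip

As for earlier work, each device used here is known. Our contribution is
to notice that, combined as in \textit{(i)}, they make the stochastic
estimates unnecessary. Fixed point arguments for Duhamel's formula are
classical, see Fujita and Kato \cite{FK} and, for the $3$D vorticity, Giga
and Miyakawa \cite{GM}. Mollifying a solution before applying It\^o's
formula is the argument by which \cite[Section 3.3]{BFR} proves uniqueness
for linear systems, although it is not used there for the nonlinear
theorem. The commutator that arises is the one of DiPerna and Lions
\cite{DL}, and we write it with two increments in the manner of
Constantin, E and Titi \cite{CET}. Item \textit{(ii)} is proved by the
usual semigroup method for Schauder estimates (see for instance Lunardi
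\cite{Lun}), and exponentially weighted norms go back to Bielecki
\cite{Bie}.

The closest papers in spirit are those of Fontbona \cite{Fo1,Fo2} and
Olivera \cite{Oli}, which also pass from mild solutions to probabilistic
formulas. Fontbona associates a forward McKean-Vlasov process with the
mild vorticity equation, by means of a regularity theory in time-weighted
Sobolev spaces. Olivera extends the velocity formula of Constantin and
Iyer \cite{CI} to mild solutions in $H^s$, by means of a stability theorem
for stochastic flows with H\"older drift. For that velocity formula, Iyer
\cite{Iye} gave a Lagrangian existence proof in H\"older spaces, uniform
in $\nu$ (see also Iyer and Mattingly \cite[Appendix A]{IM}). It requires
estimates on inverse flows, on compositions and on the Leray projection,
and a contraction in a weaker norm. These works concern other
representations, with divergence-free data, and we use none of their
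results.

\subsection{An interpretation of the argument}

A change of $u$ displaces the trajectories. Since $\xi_0$ and $\D_u$ are
merely H\"older continuous, the contribution of a single trajectory to
\eqref{rough} is not Lipschitz in $u$, and one has to exploit the
average. In \eqref{vort} the average has already been taken, and $u$
appears linearly. The only term that seems to lose a derivative is
$(u\cdot\nabla)\xi=\sum_j\partial_j(u_j\xi)$. In Duhamel's formula this
derivative falls on the heat kernel, at the integrable cost
$(\nu s)^{-1/2}$. We therefore make the estimates on Duhamel's formula,
and use probability only to recognise its solution.

\section{Main result on the probabilistic problem for the
vorticity}\label{smain}

\subsection{Spaces and notations}

Fix $\nu>0$, $\alpha\in(0,1)$, $p\in[1,3)$ and one of the two choices
$\D_u=\nabla u$, $\D_u=\frac12(\nabla u+\nabla u^T)$, where
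$(\nabla u)_{ij}=\partial_ju_i$. Matrices carry the operator norm. For
functions on $\R^3$, let $[f]_\alpha$ be the H\"older seminorm and put
\begin{gather*}
\|f\|_{C^\alpha_b}=\|f\|_\infty+[f]_\alpha,\qquad
\|f\|_{C^{1,\alpha}_b}=\|f\|_\infty+\|\nabla f\|_{C^\alpha_b},\\
\|f\|=\|f\|_{C^\alpha_b}+\|f\|_p .
\end{gather*}
As in \cite{BFR}, velocities and vorticities are vector fields in
\begin{align*}
\UU(\tau)&=\{u\in C([0,\tau];C^1_b)\cap L^\infty(0,\tau;C^{1,\alpha}_b)
 :\ \Div u=0\},\\
\VV(\tau)&=C([0,\tau];C_b\cap L^p)\cap L^\infty(0,\tau;C^\alpha_b).
\end{align*}
On these spaces we use, respectively, the norms
$$
\tn{u}_\lambda=\sup_{t\le\tau}\e^{-\lambda t}\|u(t)\|_{C^{1,\alpha}_b},
\qquad
\tn{\xi}_\lambda=\sup_{t\le\tau}\e^{-\lambda t}\|\xi(t)\|,
$$
which are equivalent for all $\lambda\ge0$. The H\"older seminorm is lower
semicontinuous under uniform convergence. Hence these suprema equal the
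essential suprema, and $\VV(\tau)$ is complete.

For a scalar or matrix field $a$ and an integrable kernel $k$, the
definition of $\|\cdot\|$ gives
\begin{equation}\label{algebra}
\|af\|\le\|a\|_{C^\alpha_b}\|f\|,\qquad \|k*f\|\le\|k\|_1\|f\|.
\end{equation}
Let $W$ be a standard $3$D Brownian motion and let $G_s$ be the density of
$W_s$. Since $G_s(y)=s^{-3/2}G_1(y/\sqrt s)$, for $\beta\ge0$, $m\ge0$ and
conjugate exponents $q,q'\in[1,\infty]$ we have
\begin{equation}\label{scaling}
\bigl\|\,|y|^\beta\nabla^mG_s\bigr\|_{q'}
=C_{\beta,m,q}\,s^{\frac12(\beta-m-\frac3q)}.
\end{equation}

\subsection{Local existence and uniqueness}

Given $u\in\UU(\tau)$, $t\le\tau$ and $x\in\R^3$, the \textsl{Lagrangian
paths} and the \textsl{deformation matrices} are defined for
$s\in[0,t]$ by
\begin{equation}\label{paths}
\begin{cases}
dX^{x,t}_s=-u(t-s,X^{x,t}_s)\,ds+\sqn\,dW_s,&\quad X^{x,t}_0=x,\\
dU^{x,t}_s=U^{x,t}_s\D_u(t-s,X^{x,t}_s)\,ds,&\quad U^{x,t}_0=I.
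\end{cases}
\end{equation}
The first equation has a bounded Lipschitz drift and the second is linear.
So there is a unique strong solution, and
$|U^{x,t}_s|\le\exp(s\tn{u}_0)$. Set
\begin{align*}
\ns(u)(t,x)&=\E[U^{x,t}_t\xi_0(X^{x,t}_t)]
 +\int_0^t\E[U^{x,t}_sg(t-s,X^{x,t}_s)]\,ds,\\
\bs(\xi)(t,x)&=\frac12\int_0^\infty\frac1s\,\E[\xi(t,x+W_s)\times W_s]\,ds.
\end{align*}
The problem posed in \cite{BFR} is
\begin{equation}\label{problem}
\xi=\ns(u),\qquad u=\bs(\xi).
\end{equation}
The sign of $\bs$ plays no role in the proof (see Remark \ref{sign}). For
$p<\frac32$, the next statement is \cite[Theorem 2.1]{BFR}.

\begin{theorem}\label{main}
Let $T>0$, $\xi_0\in C^\alpha_b\cap L^p$, $g\in\VV(T)$ and
$$
\ep_0=\|\xi_0\|+\int_0^T\|g(s)\|\,ds.
$$
There is $\tau_0>0$, determined by $\ep_0$ and the fixed parameters, such
that for every $0<\tau\le\min(\tau_0,T)$ problem \eqref{problem} has
exactly one solution $(u,\xi)\in\UU(\tau)\times\VV(\tau)$.
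\end{theorem}

\begin{proof}
In Lemma \ref{bilinear} and Proposition \ref{fk} we show that $\ns$ maps
$\UU(\tau)$ into $\VV(\tau)$ and that
\begin{equation}\label{key}
\ns(u)=h+B(u,\ns(u)),
\end{equation}
where $h$ does not depend on $u$, the map $B$ is bilinear, and
\begin{equation}\label{bil}
\tn{h}_0\le\ep_0,\qquad
\tn{B(u,\xi)}_\lambda\le\kappa_\lambda
\min\bigl(\tn{u}_0\tn{\xi}_\lambda,\ \tn{u}_\lambda\tn{\xi}_0\bigr).
\end{equation}
Here, with an absolute constant $c$,
$$
\kappa_\lambda=c\int_0^\tau\e^{-\lambda s}\bigl(1+(\nu s)^{-1/2}\bigr)\,ds.
$$
By Proposition \ref{biot}, $\bs$ maps $\VV(\tau)$ linearly into
$\UU(\tau)$, and $\tn{\bs(\xi)}_\lambda\le K\tn{\xi}_\lambda$ with
$K=K(\alpha,p)$. Thus the solutions of \eqref{problem} correspond to the
fixed points of $\Phi=\ns\circ\bs$ in $\VV(\tau)$.

We claim that $\Phi$ is a contraction, for a suitable $\lambda$, on every
bounded set $S$ with $\Phi(S)\subset S$. Indeed, for $\xi,\eta\in S$,
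\eqref{key} gives
$$
\Phi\xi-\Phi\eta=B(\bs(\xi),\Phi\xi-\Phi\eta)+B(\bs(\xi-\eta),\Phi\eta).
$$
If $\tn{\cdot}_0\le R$ on $S$, it follows from \eqref{bil} that
$$
\tn{\Phi\xi-\Phi\eta}_\lambda\le KR\kappa_\lambda
\bigl(\tn{\Phi\xi-\Phi\eta}_\lambda+\tn{\xi-\eta}_\lambda\bigr).
$$
For large $\lambda$ we have $KR\kappa_\lambda\le\frac13$, and then
$\tn{\Phi\xi-\Phi\eta}_\lambda\le\frac12\tn{\xi-\eta}_\lambda$.

Uniqueness follows by applying the claim to a set consisting of two fixed
points. For existence, let $S$ be the closed ball
$\{\tn{\xi}_0\le2\ep_0\}$. On $S$,
$$
\tn{\Phi\xi}_0\le\ep_0+2K\ep_0\kappa_0\tn{\Phi\xi}_0,
$$
so that $\Phi(S)\subset S$ as soon as
\begin{equation}\label{small}
4K\ep_0\kappa_0=4cK\ep_0\bigl(\tau+2\sqrt{\tau/\nu}\bigr)\le1.
\end{equation}
The contraction principle then provides a fixed point.
\end{proof}

\begin{remark}
Condition \eqref{small} holds with $\tau=T$ when $\ep_0$ is small, which
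recovers \cite[Remark 2.2]{BFR}. Like the contraction condition of
\cite{BFR}, it involves $\nu$. Corollary \ref{uniform} replaces it with a
condition that does not.
\end{remark}

\section{The Feynman-Kac formula for the linear vorticity
equation}\label{sfk}

In this section we prove \eqref{key} and \eqref{bil}. The data $\xi_0$,
$g$ are those of Theorem \ref{main}, $\tau\le T$ is arbitrary, and no
relation between $u$ and $\xi$ is assumed.

\subsection{The integral equation}

Let $P_sf=G_{2\nu s}*f$, with $P_0f=f$, be the semigroup generated by
$\nu\Delta$. Duhamel's formula for \eqref{vort} is
\begin{equation}\label{mild}
\xi=h+B(u,\xi),
\end{equation}
where
\begin{align*}
h(t)&=P_t\xi_0+\int_0^tP_sg(t-s)\,ds,\\
B(u,\xi)(t)&=\int_0^t\Bigl[P_s(\D_u\xi)(t-s)
 -\sum_{j=1}^3\partial_jP_s(u_j\xi)(t-s)\Bigr]\,ds.
\end{align*}

\begin{lemma}\label{bilinear}
If $u\in\UU(\tau)$ and $\xi\in\VV(\tau)$, then $h$ and $B(u,\xi)$ belong to
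$\VV(\tau)$ and satisfy \eqref{bil}.
\end{lemma}

\begin{proof}
By \eqref{algebra} and \eqref{scaling}, $\|P_sf\|\le\|f\|$ and
$\|\partial_jP_sf\|\le C(\nu s)^{-1/2}\|f\|$. Therefore
$\|h(t)\|\le\ep_0$ and, by the product inequality in \eqref{algebra},
$$
\|B(u,\xi)(t)\|\le c\int_0^t\bigl(1+(\nu s)^{-1/2}\bigr)
\|u(t-s)\|_{C^{1,\alpha}_b}\|\xi(t-s)\|\,ds.
$$
Multiply by $\e^{-\lambda t}=\e^{-\lambda s}\e^{-\lambda(t-s)}$ and attach
the last factor either to $\xi$ or to $u$. This gives \eqref{bil}.

The fields $g$, $\D_u\xi$, $u_j\xi$ are continuous in time with values in
$C_b\cap L^p$. Since $P_s$ is smoothing, both integrands are continuous in
$(s,t)$, $0<s\le t$, for the norm $\|\cdot\|$. By dominated convergence,
the integrals are continuous in $t$. Finally, $t\mapsto P_t\xi_0$ is
continuous in $C_b\cap L^p$ up to $t=0$, because $\xi_0$ is uniformly
continuous and $p<\infty$.
\end{proof}

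\subsection{The representation of its solution}

\begin{proposition}\label{fk}
For every $u\in\UU(\tau)$, equation \eqref{mild} has a unique solution in
$\VV(\tau)$, and this solution is $\ns(u)$.
\end{proposition}

\begin{proof}
Choose $\lambda$ with $\kappa_\lambda\tn{u}_0<1$. By Lemma \ref{bilinear},
$\xi\mapsto h+B(u,\xi)$ is a contraction of $\VV(\tau)$. Let $\xi$ be its
fixed point.

For $\delta>0$ write $f^\delta=G_\delta*f$. Convolving \eqref{mild} with
$G_\delta$, we get
$$
\xi^\delta(t)=P_t\xi_0^\delta+\int_0^tP_{t-s}F_\delta(s)\,ds,\qquad
F_\delta=g^\delta+(\D_u\xi)^\delta-\sum_j\partial_j(u_j\xi)^\delta.
$$
For every $m$ we have $\xi_0^\delta\in C^m_b$ and
$F_\delta\in C([0,\tau];C^m_b)$. Hence
$\xi^\delta\in C^{1,2}_b([0,\tau]\times\R^3)$ and
$\partial_t\xi^\delta=\nu\Delta\xi^\delta+F_\delta$. We rewrite this as
\begin{equation}\label{approx}
\partial_t\xi^\delta+(u\cdot\nabla)\xi^\delta-\nu\Delta\xi^\delta
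-\D_u\xi^\delta=g^\delta+r_\delta,
\end{equation}
where, omitting the time variable,
\begin{align*}
r_\delta(x)={}&\int G_\delta(x-y)\,[\D_u(y)-\D_u(x)]\,\xi(y)\,dy\\
&+\int\bigl(\nabla G_\delta(x-y)\cdot[u(x)-u(y)]\bigr)\,\xi(y)\,dy.
\end{align*}
In the second integral $\xi(y)$ may be replaced by $\xi(y)-\xi(x)$, since
$$
\int\nabla G_\delta(x-y)\cdot[u(x)-u(y)]\,dy=-(\Div u)^\delta(x)=0.
$$
Consequently, by \eqref{scaling},
$$
|r_\delta|\le\tn{u}_0\tn{\xi}_0
\int\bigl(|y|^\alpha G_\delta(y)+|y|^{1+\alpha}|\nabla G_\delta(y)|\bigr)\,dy
=C\delta^{\alpha/2}\tn{u}_0\tn{\xi}_0 .
$$

Now fix $(t,x)$ and drop these indices in \eqref{paths}. It\^o's formula
and \eqref{approx} give
$$
d\bigl[U_s\xi^\delta(t-s,X_s)\bigr]
=-U_s(g^\delta+r_\delta)(t-s,X_s)\,ds
 +\sqn\,U_s\nabla\xi^\delta(t-s,X_s)\,dW_s.
$$
The stochastic integrand is bounded, so that
$$
\xi^\delta(t,x)=\E[U_t\xi_0^\delta(X_t)]
+\int_0^t\E[U_s(g^\delta+r_\delta)(t-s,X_s)]\,ds.
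$$
Let $\delta\to0$. The matrices $U_s$ are bounded, $r_\delta\to0$
uniformly, and $\|f^\delta-f\|_\infty\le C\delta^{\alpha/2}[f]_\alpha$ for
$f=\xi_0$, $\xi(t)$, $g(t-s)$. We obtain $\xi(t,x)=\ns(u)(t,x)$.
\end{proof}

\section{An estimate for the Biot-Savart law}\label{sbs}

The following proposition completes the proof of Theorem \ref{main}.

\begin{proposition}\label{biot}
The linear map $\bs$ sends $\VV(\tau)$ into $\UU(\tau)$, and there is
$K=K(\alpha,p)$ such that
$\|\bs(\xi)(t)\|_{C^{1,\alpha}_b}\le K\|\xi(t)\|$ for all $t\le\tau$.
\end{proposition}

\begin{proof}
Put $f=\xi(t)$ and $v=\bs(\xi)(t)$. From $\nabla G_s(y)=-yG_s(y)/s$ we get
$\partial_j(G_s*f)(x)=\frac1s\E[W^j_sf(x+W_s)]$, whence
\begin{equation}\label{curl}
v=-\frac12\int_0^\infty\curl(G_s*f)\,ds.
\end{equation}
For $m=1,2,3$, \eqref{scaling} yields
\begin{equation}\label{heat}
\|\nabla^mG_s*f\|_\infty\le
Cs^{-\frac m2}\min\bigl(s^{\frac\alpha2},s^{-\frac3{2p}}\bigr)\|f\|.
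\end{equation}
The first bound holds because $\nabla^mG_s$ has integral zero, so that
$f(x-y)$ can be replaced by $f(x-y)-f(x)$ in the convolution. The second
is H\"older's inequality.

Since $p<3$, the right-hand side of \eqref{heat} is integrable on
$(0,\infty)$ for $m=1,2$. Thus \eqref{curl} converges in $C^1_b$, with
$\|v\|_\infty+\|\nabla v\|_\infty\le C\|f\|$ and $\Div v=0$. For each $s$
the integrand is continuous in $t$ with values in $C^1_b$, and dominated
convergence gives $\bs(\xi)\in C([0,\tau];C^1_b)$.

Finally, let $\rho=|x-y|>0$. We use \eqref{heat} with $m=2$ for
$s\le\rho^2$, and with $m=3$ and the mean value theorem for $s>\rho^2$:
\[
|\nabla v(x)-\nabla v(y)|
\le C\|f\|\Bigl(\int_0^{\rho^2}s^{\frac{\alpha-2}2}\,ds
+\rho\int_{\rho^2}^\infty s^{\frac{\alpha-3}2}\,ds\Bigr)
=C'\|f\|\rho^\alpha.\qedhere
\]
\end{proof}

\begin{remark}\label{sign}
We have kept the order of the vector product printed in the arXiv version
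of \cite{BFR}. By \eqref{curl}, the physical Biot-Savart law is $-\bs$,
and all our proofs apply to it unchanged. With this sign, and for
divergence-free $\xi_0$ and $g$, the solution of \eqref{problem} is a mild
solution of \eqref{vort} with $\curl u=\xi$.

To see this, take first $\D_u=\nabla u$. If $\Div\eta=0$, then
$B(u,\eta)(t)=\int_0^t\curl P_s(u\times\eta)(t-s)\,ds$. So the iterates
for \eqref{mild} starting from $h$ are divergence-free, and so is their
limit $\xi$. Therefore
$\curl u=-\frac12\int_0^\infty\Delta G_s*\xi\,ds=\xi$. It follows that
$(\nabla u-\nabla u^T)\xi=\xi\times\xi=0$. Thus the same pair solves
\eqref{mild}, and hence \eqref{problem}, for the symmetric choice of
$\D_u$ as well.
\end{remark}

\section{The representation map and the viscosity}\label{sunif}

In the proof of Theorem \ref{main}, the smallness of $\tau$ served only to
find an invariant ball. For this purpose one may use instead the following
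pathwise bound. It is a variant of \cite[Proposition 5.5]{BFR}, and it
does not involve $\nu$.

\begin{lemma}\label{pathwise}
If $u\in\UU(\tau)$ and $\tn{u}_0\le M$, then
$\tn{\ns(u)}_0\le\e^{3M\tau}\ep_0$.
\end{lemma}

\begin{proof}
Fix $t$ and a Brownian path, and regard $X_s$ and $U_s$ as functions of
$x$. The map $X_s-\sqn W_s$ is the flow of the field
$-u(t-s,\cdot+\sqn W_s)$, which is $C^1$ in space and divergence-free. By
Gronwall's lemma and Liouville's theorem, $X_s$ has Lipschitz constant at
most $\e^{Ms}$ and preserves Lebesgue measure. So
$\|f\circ X_s\|\le\e^{Ms}\|f\|$.

Next, write $A^x_s=\D_u(t-s,X^x_s)$. Then
$$
\frac{d}{ds}(U^x_s-U^y_s)=(U^x_s-U^y_s)A^x_s+U^y_s(A^x_s-A^y_s),
$$
and the last term is bounded by $M\e^{2Ms}|x-y|^\alpha$. Therefore
$$
[U_s]_\alpha\le\int_0^s\e^{M(s-r)}M\e^{2Mr}\,dr=\e^{2Ms}-\e^{Ms},
$$
and $\|U_s\|_{C^\alpha_b}\le\e^{2Ms}$. By \eqref{algebra},
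$\|U_s\,(f\circ X_s)\|\le\e^{3Ms}\|f\|$. Apply this to $f=\xi_0$ and
$f=g(t-s)$, and use Minkowski's inequality in the definition of $\ns$.
\end{proof}

\begin{corollary}\label{uniform}
The conclusion of Theorem \ref{main} holds, for all $\nu>0$, whenever
$0<\tau\le T$ and $6K\ep_0\tau\le\log2$.
\end{corollary}

\begin{proof}
By Proposition \ref{biot} and Lemma \ref{pathwise} with $M=2K\ep_0$, the
map $\Phi$ sends the ball $\{\tn{\xi}_0\le2\ep_0\}$ into itself. The claim
in the proof of Theorem \ref{main} gives existence and uniqueness as
before.
\end{proof}

\end{document}
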